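\documentclass[parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rc}{rc}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cof}{cof}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
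\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Classification of Riemannian generalized Einstein metrics on Lie groups of dimension at most ten}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a structure theorem for left-invariant Riemannian generalized Einstein metrics on arbitrary Lie groups, with arbitrary three-form and divergence operator. Every solution is built from a Euclidean space and two compact semisimple groups coupled by a linear map, and the Einstein equation reduces to an equation for this map. Solving it, we determine all Riemannian generalized Einstein Lie groups of dimension at most ten. Solutions which are not Bismut flat first occur in dimension six, where their metrics and three-forms make up a single three-parameter family on $\mathrm{SU}(2)\times\mathrm{SU}(2)$.
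\end{abstract}

\tableofcontents

\section{Introduction}

A generalized metric on an exact Courant algebroid amounts to a metric $g$ and a closed three-form $H$. Together with a divergence operator $\delta$ it has a generalized Ricci curvature, whose vanishing is the generalized Einstein equation \cite{GSt}. This equation occurs in supergravity and in the theory of the generalized Ricci flow. For left-invariant data on a Lie group with Lie algebra $\fg$ it is an algebraic system for
\[ g\in \mathrm{Sym}^2\fg^*,\quad H\in{\textstyle\bigwedge}^3\fg^*,\quad \delta\in(\fg\oplus\fg^*)^*.\]

Cort\'es and Krusche \cite{CK} set up this system, solved it in dimension three in every signature, and proposed the six-dimensional case as a further problem. For Riemannian metrics, Cort\'es, Freibert and Galdeano \cite{CFG} reduced the equation to the commutator ideal and classified the solutions on solvable and on four-dimensional Lie algebras.

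On compact semisimple groups the problem has been studied in terms of Bismut Ricci flat pairs $(g,H)$. Fusi, Lafuente and Stanfield \cite{FLS} found a Bismut flat pair on $K\times K$ which is not bi-invariant. The work closest to ours is that of Chen, Yu, Chen and Ni \cite{CYCN}. They show that on a compact simple group all left-invariant solutions are bi-invariant, answering a question of Lauret and Will \cite{LW}. They also treat compact semisimple groups when $\pm[H]$ is the Cartan class of a \emph{positive definite} bi-invariant metric. Those solutions are Bismut flat and correspond to nilpotent endomorphisms of the Lie algebra.

In this paper we treat all Lie groups, all three-forms and all left-invariant divergence operators, for positive definite $g$. The building blocks are the following. A \emph{coupling} consists of a compact semisimple Lie algebra $\fk=\fk_+\oplus\fk_-$, split into two ideals (possibly zero), an $\ad$-invariant inner product $q$ on $\fk$, and a linear map $T:\fk_-\to\fk_+$ of operator norm less than $1$. Writing $X,X'$ for elements of $\fk_+$ and $Y,Y'$ for elements of $\fk_-$, we define a metric and a closed three-form on $\fk$ by
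\begin{equation}\label{gT:eq}
\begin{gathered}
g_T(X+Y,X+Y)=q(X,X)+q(Y,Y)+2q(X,TY),\\
H_T(X,X',\cdot)=g_T([X,X'],\cdot),\qquad H_T(Y,Y',\cdot)=-g_T([Y,Y'],\cdot).
\end{gathered}
\end{equation}
The subspaces
\[ V_+=\{X-T^*X\mid X\in\fk_+\},\qquad V_-=\{Y-TY\mid Y\in\fk_-\}\]
are orthogonal complements for the invariant form $Q=q|_{\fk_+}\oplus(-q|_{\fk_-})$. Let $\pi_\pm:\fk\to V_\pm$ be the projections and $(e_j)$ a $g_T$-orthonormal basis of $V_-$. We call the coupling \emph{Einstein} if
\begin{equation}\label{red:eq}
\sum_j\,[e_j,\pi_+[e_j,v]]\in V_-\quad\text{for all } v\in V_-.
\end{equation}
Finally, we put $\fs=\{z\in\fk\mid [z,V_+]\subset V_+\}$ and $\fs^\pm=\fs\cap V_\mp$.

\begin{thm}\label{structure:thm}
Consider the following data:
\begin{enumerate}
\item an Einstein coupling $(\fk_+,\fk_-,q,T)$;
\item Euclidean vector spaces $(\fa,g_\fa)$ and $(\fb,g_\fb)$, regarded as abelian Lie algebras, and a representation $\rho:\fk\oplus\fa\to\so(\fb)$ which annihilates no non-zero vector;
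\item a homomorphism $\chi:\fk\oplus\fa\to\fs$ such that $\chi|_\fk$ is a nilpotent endomorphism of $\fk$;
\item two vectors $\zeta^\pm\in\fs^\pm\oplus\fa$ which commute with $\im\chi$.
\end{enumerate}
Let $\fg=(\fk\oplus\fa)\ltimes_\rho\fb$. Extend $\chi$ and $H_T$ by zero to $\fg$, and put $\Phi=\mathrm{id}-\chi\in\mathrm{GL}(\fg)$. Then
\[ g=\Phi^*(g_T\oplus g_\fa\oplus g_\fb),\qquad H=\Phi^*H_T,\qquad \delta(v\pm gv)=g(\Phi^{-1}\zeta^\pm,v)\]
is a generalized Einstein structure on $\fg$. Conversely, \textbf{every} Riemannian generalized Einstein Lie algebra, of \textbf{any dimension}, is isomorphic to one of this form.
\end{thm}

The theorem reduces the problem to equation \eqref{red:eq}, which has at most $(\dim\fk)^2/4$ unknowns for given $q$. We solve it for $\fk_-=\su(2)$ and $\fk_+=\su(2)^n$ with arbitrary $n$, up to solutions which are not needed in Theorem~\ref{structure:thm}. This gives the classification. We identify each copy of $\su(2)$ with $(\R^3,\times)$, label the copies by $\alpha=0,\dots,n$, and write $q=\kappa_\alpha(\text{dot product})$ on the copy $\alpha$. We put $b=(0,0,1)$.

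\begin{thm}\label{ten:thm}
The Riemannian generalized Einstein Lie algebras of \textbf{dimension at most ten}, and more generally those with a Levi factor of dimension at most ten, are obtained from Theorem~\ref{structure:thm} with the following couplings, all of which are Einstein.
\begin{enumerate}
\item $T=0$, and $\fk$ is one of $0$, $\su(2)$, $\su(2)^2$, $\su(3)$, $\su(2)^3$, $\so(5)$, with any splitting and any $q$.
\item $\fk_-=\su(2)$, $\fk_+=\su(2)^n$ with $n\in\{1,2\}$, and
\[ TY=(Y\cdot b)\,(t_1b,\dots,t_nb),\qquad t_\alpha\ge0,\quad 0<\textstyle\sum_\alpha\kappa_\alpha t_\alpha^2<\kappa_0.\]
\item $\fk_-=\su(2)$, $\fk_+=\su(2)^2$, $\kappa_0<\kappa_1+\kappa_2$, and
$TY=-\frac{\kappa_0}{\kappa_1+\kappa_2}(Y,Y)$.
\end{enumerate}
In cases 2 and 3 one may also interchange $\fk_+$ and $\fk_-$, which replaces $(T,H_T)$ by $(T^*,-H_T)$. The solution is Bismut flat precisely in case 1.
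\end{thm}

The possibilities for $\fs$ and $\chi|_\fk$ are listed in Section~\ref{tables:sec}. For the six-dimensional problem raised in \cite{CK} we obtain the following.

\begin{cor}\label{six:cor}
A Riemannian generalized Einstein Lie algebra of dimension at most \textbf{six} is either Bismut flat or isomorphic to $\su(2)\oplus\su(2)$ with
\begin{align*}
g&=\kappa_0\sum_i\sigma_i^2+\kappa_1\sum_i\sigma_i'^2+c\,(\sigma_3\otimes\sigma_3'+\sigma_3'\otimes\sigma_3),\\
H&=\sigma_1'\wedge\sigma_2'\wedge(\kappa_1\sigma_3'+c\,\sigma_3)-\sigma_1\wedge\sigma_2\wedge(\kappa_0\sigma_3+c\,\sigma_3'),
\end{align*}
where $\kappa_0,\kappa_1>0$, $0<c<\sqrt{\kappa_0\kappa_1}$, and $\sigma_i,\sigma_i'$ are the standard coordinates on the two copies of $\R^3$. For each such pair the admissible $\delta$ form a plane. Pairs with different $(\kappa_0,\kappa_1,c)$ are not related by any diffeomorphism.
\end{cor}

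In any dimension, we also determine the Lie algebras which carry a solution that is not Bismut flat (Corollary~\ref{exist:cor}). We do not treat indefinite metrics, and we do not solve \eqref{red:eq} for general $\fk$. The first case left open is $\su(2)\oplus\su(3)$, in dimension eleven. Apart from Corollary~\ref{six:cor}, we do not discuss when two sets of data give isomorphic structures.

Several ingredients come from earlier work. The splitting of Killing fields in Lemma~\ref{split:lem} is taken from \cite{CYCN}, where nilpotent endomorphisms also first enter the problem. Lemma~\ref{oz:lem} is a form of a theorem of Ozeki \cite{Oz}. We include short proofs of both. Equation \eqref{red:eq} is the generalized Einstein equation of the quadratic Lie algebra $(\fk,Q)$, compare \cite{SV}. In physics, $(g_T,H_T)$ is known as the target of two Wess--Zumino--Witten models with a current--current interaction \cite{HS,GeS}. Case 2 of Theorem~\ref{ten:thm} is a marginal deformation of the kind studied in \cite{HaS}. Case 3 is closely related to the models of \cite{GMM} and to the homogeneous examples of \cite{PR,LW}. We therefore claim no novelty for these geometries as models. Our contribution is the proof that every solution comes from a coupling, and that in dimension at most ten no other couplings are needed.

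Section~\ref{general:sec} contains the theory in arbitrary dimension, Section~\ref{class:sec} the classification, and Section~\ref{tables:sec} the tables.

\section{Riemannian generalized Einstein metrics on Lie groups}\label{general:sec}

Throughout, $G$ is the simply connected Lie group with Lie algebra $\fg$, and elements of $\fg$ are regarded as left-invariant vector fields. By \cite[Proposition 2.4]{CK} we may assume that the generalized metric is the one associated with an inner product $g$ on $\fg$.

\subsection{Ricci curvature and Bismut connections}

Let $\nabla$ be the Levi-Civita connection of $g$. The \emph{Bismut connections} are the metric connections $\nabla^\pm_uv=\nabla_uv\pm\frac12H(u,v,\cdot)^\sharp$. They satisfy
\begin{equation}\label{tors:eq}
\nabla^+_uv-\nabla^-_vu=[u,v].
\end{equation}
The pair $(g,H)$ is \emph{Bismut flat} if both connections are flat. It is \emph{Bismut Ricci flat} if the Ricci tensor of $\nabla^+$ vanishes. This is equivalent to
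\[ Ric^g=\tfrac14H^2,\qquad d^*H=0,\]
where $H^2_{ab}=\sum_{c,d}H_{acd}H_{bcd}$ in an orthonormal frame, see \cite[Section 2.1]{LW}.

We recall what we need from \cite[Theorem 1.1, Lemma 2.9, Remark 2.28]{CK}. The Dorfman bracket $[\cdot,\cdot]_H$ makes $E=\fg\oplus\fg^*$ a Lie algebra, and $\B=\langle[\cdot,\cdot]_H,\cdot\rangle$ is totally skew. The vectors $v_\pm=v\pm gv$ span orthogonal subspaces $E_\pm$, with $\langle v_\pm,w_\pm\rangle=\pm g(v,w)$, and
\begin{equation}\label{B:eq}
\B(u_-,v_+,w_+)=g(\nabla^+_uv,w),\qquad \B(u_+,v_-,w_-)=-g(\nabla^-_uv,w).
\end{equation}
With $\Gamma_{u_\pm}=\mathrm{pr}_{E_\pm}\circ[u_\pm,\cdot]_H|_{E_\mp}$, the generalized Ricci curvature is
\begin{align*}
Ric_\delta(u_-,v_+)&=-\tr(\Gamma_{u_-}\Gamma_{v_+})+\delta(\mathrm{pr}_{E_+}[u_-,v_+]_H),\\
Ric_\delta(v_+,u_-)&=-\tr(\Gamma_{u_-}\Gamma_{v_+})+\delta(\mathrm{pr}_{E_-}[v_+,u_-]_H).
\end{align*}
Write $\nabla^\pm v$ for the endomorphism $w\mapsto\nabla^\pm_wv$ of $\fg$. Define a bilinear form $\rc$ on $\fg$ and vectors $z^\pm\in\fg$ by
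\[ \rc(u,v)=-\tr(\nabla^-u\circ\nabla^+v),\qquad \delta(v_\pm)=g(z^\pm,v).\]
By \eqref{B:eq}, the generalized Einstein equation $Ric_\delta=0$ reads
\begin{equation}\label{GE:eq}
\rc(u,v)=g(\nabla^+_uz^+,v)=g(\nabla^-_vz^-,u),\qquad u,v\in\fg.
\end{equation}

\begin{prop}\label{BRF:prop}
The triple $(g,H,\delta)$ is generalized Einstein if and only if $\fg$ is unimodular, $(g,H)$ is Bismut Ricci flat, and $\nabla^+z^+=\nabla^-z^-=0$. On a unimodular Lie algebra, $\rc$ is the Ricci tensor of $\nabla^+$.
\end{prop}

\begin{proof}
Suppose first that $\fg$ is unimodular. By \eqref{tors:eq}, $\nabla^+y=\nabla^-_y-\ad_y$ is traceless for all $y$, and $\nabla^+_u-\ad_u=\nabla^-u$. Hence the trace of
\[ w\mapsto\nabla^+_w\nabla^+_uv-\nabla^+_u\nabla^+_wv-\nabla^+_{[w,u]}v\]
is $-\tr((\nabla^+_u-\ad_u)\circ\nabla^+v)=\rc(u,v)$. This proves the last statement. It remains to show that \eqref{GE:eq} forces $\rc=0$ and unimodularity.

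Let $(v_a)$ be an orthonormal basis of $\fg$. In the components of $\B$ we use indices $a,b,c$ for the vectors $(v_a)_+$ and indices $i,j$ for the vectors $(v_i)_-$. By \eqref{B:eq},
\[ \rc(v_j,v_b)=-\sum_{i,c}\B_{ibc}\B_{ijc}.\]
The skew derivation $[(z^+)_+,\cdot]_H$ of $E$ annihilates $\B$. In our basis its diagonal blocks are skew-symmetric matrices, and both off-diagonal blocks have the entries
\[ m_{jb}=\B((z^+)_+,(v_j)_-,(v_b)_+)=-g(\nabla^+_{v_j}z^+,v_b).\]
We apply the derivation to $\B$, and contract the $abc$-components of the result with $\B_{abc}$ and the $ibc$-components with $\B_{ibc}$. The diagonal blocks drop out and we obtain
\[ \sum m_{ia}\B_{ibc}\B_{abc}=0,\qquad \sum m_{ia}\B_{abc}\B_{ibc}+2\sum m_{jb}\B_{ijc}\B_{ibc}=0.\]
Thus $\sum m_{jb}\rc(v_j,v_b)=0$. By \eqref{GE:eq}, $\rc(v_j,v_b)=-m_{jb}$, so $\rc=0$.

Now let $Z\perp[\fg,\fg]$, and let $S$ be the symmetric part of $\ad_Z$ (compare \cite{CFG}). The Koszul formula gives $\nabla^\pm Z=-S\pm J$ with $J$ skew. So $0=\rc(Z,Z)=-|S|^2-|J|^2$, and $\tr\ad_Z=0$. Since $\tr\circ\ad$ also vanishes on $[\fg,\fg]$, the Lie algebra is unimodular.
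\end{proof}

\subsection{Couplings}

Let $K$ be the simply connected group with compact semisimple Lie algebra $\fk=\fk_+\oplus\fk_-$. As before, $X,X'\in\fk_+$ and $Y,Y'\in\fk_-$. For a coupling $T$, let $\omega$ be the two-form with $\omega(X,Y)=-q(X,TY)$ and $\omega(X,X')=\omega(Y,Y')=0$. Then
\[ H_T=Q([\cdot,\cdot],\cdot)+d\omega,\]
so \eqref{gT:eq} does define a closed three-form. One checks directly that $V_\pm$ is the $g_T$-orthogonal complement of $\fk_\mp$, and that $g_T=\pm Q$ on $V_\pm$.

\begin{lem}\label{char:lem}
A left-invariant pair $(g,H)$ on $K$ is of the form $(g_T,H_T)$ if and only if the right-invariant fields generated by $\fk_+$ are $\nabla^+$-parallel and those generated by $\fk_-$ are $\nabla^-$-parallel. In that case, for $w\in\fk$, $u\in V_+$ and $v\in V_-$,
\begin{gather}
\nabla^+_wX=[w,X],\qquad\nabla^-_wY=[w,Y],\qquad\nabla^-_X=0,\qquad\nabla^+_Y=0,\label{conn1:eq}\\
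\nabla^+_uv=\pi_-[u,v],\qquad\nabla^-_vu=\pi_+[v,u].\label{conn2:eq}
\end{gather}
\end{lem}

\begin{proof}
In the left trivialization, the right-invariant field generated by $X$ is $x\mapsto\mathrm{Ad}_{x^{-1}}X$. So the condition on parallel fields is equivalent to the first two equations in \eqref{conn1:eq}. By \eqref{tors:eq} these are equivalent to the last two.

Assume \eqref{conn1:eq}. As $\nabla^\pm$ are metric, $g$ restricts to invariant inner products on $\fk_\pm$. These define $q$, the mixed terms of $g$ define $T$, and $\|T\|<1$ because $g$ is positive definite. The identity $H(w,w',\cdot)^\sharp=\nabla^+_ww'-\nabla^-_ww'$ then gives $H=H_T$.

Conversely, for $(g_T,H_T)$ we have
\[ 2g_T(\nabla^-_Xw,w')=g_T([X,w],w')-g_T([w,w'],X)+g_T([w',X],w)-H_T(X,w,w').\]
By \eqref{gT:eq} this vanishes for $(w,w')$ in each of $\fk_+\times\fk_+$, $\fk_+\times\fk_-$ and $\fk_-\times\fk_-$. So $\nabla^-_X=0$, and likewise $\nabla^+_Y=0$.

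Let $u=X-T^*X$, $v=Y-TY$ and $v'=Y'-TY'$. The operator $\nabla^+_u=\nabla^+_X$ preserves $\fk_+$ and hence $V_-$. Since $\nabla^+_XY=\nabla^-_YX$ and $\nabla^-_Y$ is skew,
\begin{equation}\label{conn3:eq}
\begin{split}
g_T(\nabla^+_Xv,v')&=g_T(\nabla^-_YX,Y')-g_T([X,TY],Y')\\
&=-q\bigl(X,\,T[Y,Y']+[TY,TY']\bigr).
\end{split}
\end{equation}
The last expression equals $-Q([u,v],v')=g_T(\pi_-[u,v],v')$. This is the first formula in \eqref{conn2:eq}. The second follows by interchanging $\fk_+$ and $\fk_-$.
\end{proof}

\begin{prop}\label{red:prop}
The pair $(g_T,H_T)$ is Bismut Ricci flat if and only if the coupling is Einstein. A left-invariant field $z$ preserves $g_T$ and $H_T$ if and only if $z\in\fs$. It is $\nabla^\pm$-parallel if and only if $z\in\fs^\pm$.
\end{prop}

\begin{proof}
By \eqref{conn1:eq}, $\nabla^+X$ takes values in $\fk_+$, and every $\nabla^-w$ vanishes on $\fk_+$. So $\rc(\cdot,X)=0$, and likewise $\rc(Y,\cdot)=0$. Hence $\rc=0$ if and only if $\rc(u,v)=0$ for all $u\in V_+$, $v\in V_-$. For such $u,v$ the map $\nabla^+v\circ\nabla^-u$ takes values in $V_-$. By \eqref{conn2:eq} and the invariance of $Q$,
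\[ \rc(u,v)=\sum_jQ\bigl([\pi_+[e_j,u],v],e_j\bigr)=Q\Bigl(u,\sum_j[e_j,\pi_+[e_j,v]]\Bigr).\]
This proves the first claim.

The operator $\ad_z$ preserves $\fk_\pm$ and $q$. So it annihilates $g_T$ if and only if it commutes with $T$, which means $z\in\fs$. In that case it also annihilates $H_T$.

Finally, $\nabla^+$ preserves the decomposition $\fk_+\oplus V_-$. If $\nabla^+z=0$, the $\fk_+$-component of $z$ is central by \eqref{conn1:eq}, hence zero. For $z\in V_-$, \eqref{conn2:eq} shows that $\nabla^+z=0$ is equivalent to $[V_+,z]\subset V_+$. The case of $\nabla^-$ is symmetric.
\end{proof}

For $T=0$ both Bismut connections are flat by \eqref{conn1:eq}. We need two further families. In both we identify $V_-$ with $\fk_-$ by $v=Y-TY\leftrightarrow Y$, so that $g_T|_{V_-}$ becomes $q((1-T^*T)\cdot,\cdot)$.

\begin{ex}[Abelian couplings]\label{ab:ex}
Suppose that $\im T$ and $\im T^*$ are abelian subalgebras, as is the case when $T$ has rank one. Then $[T^*X,Y]$ is orthogonal to $\im T^*$, so it lies in $\ker T$. Formula \eqref{conn3:eq} and its analogue for $\nabla^-$ give
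\[ \nabla^+_X(Y-TY)=-[T^*X,Y],\qquad\nabla^-_Y(X-T^*X)=-[TY,X].\]
For $u\in V_+$ and $v\in V_-$, the map $\nabla^+v$ therefore takes values in $\ker T$, on which $\nabla^-u$ vanishes. So the coupling is Einstein. The operators $\nabla^+_X|_{V_-}$ commute, and the curvature on $V_-$ is
\begin{equation}\label{curv:eq}
R^+(X,X')=\ad_{T^*[X,X']}.
\end{equation}
It is non-zero if $T\ne0$.
\end{ex}

\begin{ex}[Diagonal couplings]\label{diag:ex}
Let $\fk_-=\su(2)$ and $\fk_+=\su(2)^n$, with the notation of the introduction. Let $J\subset\{1,\dots,n\}$ satisfy $\kappa_J:=\sum_{\alpha\in J}\kappa_\alpha>\kappa_0$, and put $t=\kappa_0/\kappa_J$. Define $(TY)_\alpha=-tY$ for $\alpha\in J$ and $(TY)_\alpha=0$ otherwise. Then $\|T\|^2=t<1$.

Let $\Delta$ be the diagonal $\su(2)$ in the factors $\{0\}\cup J$. We have
\[ \Delta\subset V_+,\qquad[V_-,V_-]\subset V_-\oplus\Delta,\qquad[V_-,\Delta]\subset V_-,\]
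so \eqref{red:eq} holds. By \eqref{conn3:eq},
\begin{equation}\label{mean:eq}
\nabla^+_X|_{V_-}=\ad_{\bar X},\qquad\bar X=\kappa_J^{-1}\sum_{\alpha\in J}\kappa_\alpha X_\alpha.
\end{equation}
The map $X\mapsto\bar X$ is a homomorphism if and only if $|J|=1$. So $\nabla^+$ is not flat if $|J|\ge2$.
\end{ex}

\subsection{Symmetries of compact solutions}

Let $N$ be a compact simply connected manifold with a Riemannian metric $g$ and a closed three-form $H$. We denote by $\aut$ the Lie algebra of the compact group of isometries preserving $H$, identified with the Killing fields preserving $H$. Let $\fp^\pm$ be the space of $\nabla^\pm$-parallel vector fields. Identifying vectors and one-forms, we have $\alpha\in\fp^\pm$ if and only if $\nabla\alpha=\pm\frac12\iota_\alpha H$. Such a field is Killing and $\iota_\alpha H=\pm d\alpha$ is closed. So $\fp^\pm\subset\aut$, and these subspaces are ideals because automorphisms preserve $\nabla^\pm$. Moreover $\fp^+\cap\fp^-=0$, since $N$ has no non-zero $\nabla$-parallel fields.

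\begin{lem}[{compare \cite[Section 4]{CYCN}}]\label{split:lem}
If $(g,H)$ is Bismut Ricci flat and $b_2(N)=0$, then $\aut=\fp^+\oplus\fp^-$.
\end{lem}

\begin{proof}
Let $\eta\in\aut$. The form $\iota_\eta H$ is closed, so $\iota_\eta H=d\xi$ for a coclosed one-form $\xi$. We sum over repeated orthonormal indices. We have
\[ Ric^g_{bc}\,\eta_c=\tfrac14H_{bde}(d\xi)_{de}=\tfrac12H_{bde}\nabla_d\xi_e.\]
The Killing identity $\nabla_a\nabla_a\eta_b=-Ric^g_{bc}\eta_c$ then gives the first of the equations
\begin{align*}
\nabla_a\nabla_a\eta_b-Ric^g_{bc}\,\eta_c&=-H_{bde}\nabla_d\xi_e,\\
\nabla_a\nabla_a\xi_b-Ric^g_{bc}\,\xi_c&=-H_{bde}\nabla_d\eta_e.
\end{align*}
The second is the divergence of $d\xi=\iota_\eta H$, using $d^*\xi=0$ and $d^*H=0$. Thus $\alpha=\eta\pm\xi$ satisfies $\nabla_a\nabla_a\alpha_b-Ric^g_{bc}\alpha_c=\mp H_{bde}\nabla_d\alpha_e$. Pairing with $\alpha$ and integrating, with full tensor norms, we get
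\[ 0=\int_N\Bigl(|\nabla\alpha|^2\mp\langle\iota_\alpha H,\nabla\alpha\rangle+\tfrac14|\iota_\alpha H|^2\Bigr)=\int_N\bigl|\nabla\alpha\mp\tfrac12\iota_\alpha H\bigr|^2.\]
Hence $\eta\pm\xi\in\fp^\pm$.
\end{proof}

\begin{lem}[{compare \cite{Oz}}]\label{oz:lem}
Suppose that a compact simply connected group $K$ acts simply transitively on $N$, preserving $g$ and $H$. Then $\aut$ has a semisimple ideal $\fl$ such that the projection $\fk\to\fl$ along the complementary ideal is an isomorphism, and the simply connected group $L$ of $\fl$ acts simply transitively on $N$.
\end{lem}

\begin{proof}
Let $A$ be the simply connected group with Lie algebra $[\aut,\aut]\supset\fk$, and let $A'$ be the stabilizer in $A$ of a point. Multiplication $K\times A'\to A$ is a diffeomorphism. So $A'$ is connected, simply connected and compact, hence semisimple. By the K\"unneth formula, restriction gives an isomorphism $H^3(A,\R)\to H^3(K,\R)\oplus H^3(A',\R)$.

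Both sides have bases given by the Cartan forms of the simple factors. The matrix entry belonging to a simple factor $A_\mu$ of $A$ and a simple factor $C_\nu$ of $K$ or $A'$ vanishes if $C_\nu$ projects trivially to $A_\mu$. A non-zero term of the determinant therefore gives a bijection $\nu\mapsto\mu(\nu)$ such that every projection $C_\nu\to A_{\mu(\nu)}$ is non-trivial. Since $\dim A=\dim K+\dim A'$, all these projections are isomorphisms.

If $C_\nu\subset K$, the other simple factors of $K$ commute with $C_\nu$, so they project trivially to $A_{\mu(\nu)}$. The same holds for $A'$. Let $L$ be the product of the $A_{\mu(\nu)}$ with $C_\nu\subset K$. It follows that $K\to L$ and $A'\to A/L$ are isomorphisms. The second of these says that $L$ acts simply transitively on $A/A'=N$.
\end{proof}

\begin{mydef}
A coupling is \emph{normal} if the right-invariant vector fields form an ideal in the Lie algebra $\aut$ of $(K,g_T,H_T)$.
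\end{mydef}

For a normal coupling, the complementary ideal consists of the left-invariant fields in $\aut$. By Proposition~\ref{red:prop} we thus have $\aut=\fk\oplus\fs$, where the two summands act by $x\mapsto kxs^{-1}$.

\subsection{The structure theorem}

\begin{prop}\label{constr:prop}
The data of Theorem~\ref{structure:thm} define a generalized Einstein structure. It is Bismut flat if and only if $(g_T,H_T)$ is.
\end{prop}

\begin{proof}
The endomorphism $\chi$ of $\fg$ is nilpotent, so $\Phi$ is invertible. The product of $(K,g_T,H_T)$ with the Euclidean space $\fa\oplus\fb$ is Bismut Ricci flat by Proposition~\ref{red:prop}. The group $G$ acts on it by automorphisms as follows. Let $Z\in\fk$, $A\in\fa$ and $B\in\fb$. On $K$, the element $Z+A+B$ generates the flow
\[ x\mapsto\exp(tZ)\,x\,\exp(-t\chi(Z+A)).\]
On $\fa\oplus\fb$ it acts by the affine field with linear part $0\oplus\rho(Z+A)$ and translation part $A+B$.

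The orbit map through $(e,0)$ has differential $\Phi$. It is therefore a local diffeomorphism, and it pulls the product structure back to the left-invariant pair $(g,H)$. The vectors $\zeta^\pm$ extend to fields on the product which are left-invariant on $K$ and constant on $\fa\oplus\fb$. These fields are $\nabla^\pm$-parallel by Proposition~\ref{red:prop}. They are $G$-invariant because $\zeta^\pm$ commute with $\im\chi$. So they pull back to the left-invariant parallel fields $\Phi^{-1}\zeta^\pm$. As $\fg$ is unimodular, Proposition~\ref{BRF:prop} applies.
\end{proof}

The next statement completes the proof of Theorem~\ref{structure:thm}.

\begin{thm}\label{normal:thm}
Every Riemannian generalized Einstein Lie algebra is isomorphic to one given by data as in Theorem~\ref{structure:thm} in which the coupling is normal.
\end{thm}

\begin{proof}
\textbf{Step 1: the Riemannian splitting.} By Proposition~\ref{BRF:prop}, $(g,H)$ is Bismut Ricci flat, so $Ric^g\ge0$. By Cheeger and Gromoll \cite{CG}, a homogeneous manifold of non-negative Ricci curvature is the Riemannian product of a compact manifold $N$ and a Euclidean space $\R^m$, and its isometries respect the product. Here $N$ is simply connected. Since $H^2=4Ric^g$, the contraction of $H$ with any vector tangent to $\R^m$ vanishes. As $H$ is closed, it is the pull-back of a form on $N$, and $N$ is Bismut Ricci flat. Left translations define an embedding
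\[ (\psi,\rho,\tau):\fg\longrightarrow\aut\oplus(\so(m)\ltimes\R^m),\]
where $\aut$ refers to $N$ and the origin of $\R^m$ is the component of $e\in G$. The maps $\psi$ and $\rho$ are homomorphisms, and $\tau[x,y]=\rho(x)\tau(y)-\rho(y)\tau(x)$.

\textbf{Step 2: the Lie algebra.} Let $\fg=\fk\ltimes\fr$ be a Levi decomposition and let $\fb=\ker\psi\cap\ker\rho$. This is an abelian ideal, and $\fg/\fb$ is a compact Lie algebra. Hence $\fk$ is compact and $[\fg,\fr]\subset\fb\subset\fr$.

The simply connected group $K$ of $\fk$ is a deformation retract of $G$. So the closed manifolds $K$ and $N$ have the same dimension, and $\dim\fr=m$. The compact group $K$ fixes a point of $\R^m$. After conjugating the Levi factor we may assume that this point is $0$. Then $K$ acts freely, hence simply transitively, on $N\times\{0\}$. Moreover $\tau(\fk)=0$, and $\tau|_\fr$ is a bijection onto $\R^m$. We use it to identify $\fr$ with $\R^m$.

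Let $\fa$ be the orthogonal complement of $\fb$ in $\fr$. The algebra $\rho(\fg)$ preserves $\fb$, and hence also $\fa$. For $Z\in\fk$ and $A,A'\in\fa$, the brackets
\[ [Z,A]=\rho(Z)A,\qquad[A,A']=\rho(A)A'-\rho(A')A\]
lie in $\fa\cap\fb=0$. The form $(A,A',A'')\mapsto\langle\rho(A)A',A''\rangle$ on $\fa$ is then symmetric in its first two arguments and skew in its last two, so it vanishes. Thus $\rho(\fg)\fa=0$ and $\fg=(\fk\oplus\fa)\ltimes_\rho\fb$. The vectors of $\fb$ annihilated by $\rho$ are central in $\fg$. We move them to $\fa$ and replace $\fb$ by their orthogonal complement in $\fb$. Then $\rho$ is as required.

\textbf{Step 3: the coupling.} Apply Lemma~\ref{oz:lem} to the action of $K$ on $N$. Identify $N$ with $L$ by the orbit map through the base point, and $L$ with $K$ by the projection $\fk\to\fl$. By Lemma~\ref{split:lem}, each simple ideal of $\fl$ lies in $\fp^+$ or in $\fp^-$. This defines a splitting $\fk=\fk_+\oplus\fk_-$. By Lemma~\ref{char:lem}, the structure of $N$ is $(g_T,H_T)$ for some coupling. The coupling is normal by construction, and Einstein by Proposition~\ref{red:prop}.

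\textbf{Step 4: the homomorphism $\chi$.} In $\aut=\fk\oplus\fs$ we have $\psi(Z)=(Z,\chi(Z))$ for $Z\in\fk$. For $A\in\fa$, the element $\psi(A)$ commutes with $\psi(\fk)$. So its first component is zero, and $\psi(A)=(0,\chi(A))$. This defines a homomorphism $\chi:\fk\oplus\fa\to\fs$. The action of $G$ is now the one in the proof of Proposition~\ref{constr:prop}. Hence $\Phi=\mathrm{id}-\chi$ is invertible, and $g$ and $H$ have the stated form.

Suppose that $\chi|_\fk$ is not nilpotent. For large $j$, it restricts to an automorphism $\sigma$ of the non-zero compact semisimple algebra $\chi^j(\fk)$, and $\mathrm{id}-\sigma$ is invertible. On the corresponding simply connected group, $x\mapsto x\sigma(x)^{-1}$ is an orbit map with invertible differential. It is thus a covering, and so a diffeomorphism. But it acts on third cohomology by $\mathrm{id}-\sigma^*$, which annihilates the Cartan class of the Killing form. This is a contradiction.

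\textbf{Step 5: the divergence.} By Proposition~\ref{BRF:prop}, $z^\pm$ is a $G$-invariant $\nabla^\pm$-parallel field on $N\times\R^m$. It is therefore the sum of an element of $\fp^\pm$ commuting with $\psi(\fg)$ and a constant vector annihilated by $\rho$. The constant vector lies in $\fa$. The element of $\fp^\pm\subset\fk\oplus\fs$ has zero $\fk$-component, because it commutes with $\psi(\fk)$. So it is left-invariant, commutes with $\im\chi$, and lies in $\fs^\pm$ by Proposition~\ref{red:prop}. Hence $\zeta^\pm=\Phi z^\pm$ has the required form.
\end{proof}

\begin{cor}\label{exist:cor}
A Lie algebra admits a Riemannian generalized Einstein structure if and only if it is of the form $(\fk\oplus\fa)\ltimes_\rho\fb$, with $\fk$ compact semisimple, $\fa$ and $\fb$ abelian, and $\rho$ orthogonal. It admits one which is not Bismut flat if and only if, in addition, $\fk$ has at least two simple ideals.
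\end{cor}

\begin{proof}
The first claim follows from Theorem~\ref{structure:thm}, taking $T=0$ and $\chi=0$ for existence. If $\fk$ is zero or simple, then $T=0$. Otherwise there is a coupling of rank one, and Example~\ref{ab:ex} applies.
\end{proof}

\section{Classification results in dimension at most ten}\label{class:sec}

\subsection{Preliminaries}

Normality will be used through the following lemma.

\begin{lem}\label{flat:lem}
Let $T$ be a normal coupling. Let $U\subset V_+$ be a subspace preserved by all $\nabla^-_w$, such that $w\mapsto\nabla^-_w|_U$ is a representation of $\fk$. Then this representation is zero. The same holds for $V_-$ and $\nabla^+$.
\end{lem}

\begin{proof}
The left-invariant subbundle of $TK$ defined by $U$ is flat for $\nabla^-$. As $K$ is simply connected, it is spanned by parallel sections $\eta\in\fp^-$. Let $\xi$ be a right-invariant field. Then $[\xi,\eta]$ is again a section of this subbundle and belongs to $\fp^-$. By normality it is right-invariant. By Lemma~\ref{char:lem} and $\fp^+\cap\fp^-=0$, the right-invariant fields in $\fp^-$ are those generated by $\fk_-$. Since $\fk_-\cap V_+=0$, we get $[\xi,\eta]=0$. So the parallel sections are left-invariant, which is the claim.
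\end{proof}

\subsection{Couplings of \texorpdfstring{$\su(2)$ with $\su(2)^n$}{su(2) with copies of su(2)}}

\begin{prop}\label{su2:prop}
Let $T$ be a normal Einstein coupling with $\fk_-=\su(2)$ and $\fk_+=\su(2)^n$. Then either $T$ has rank at most one or, up to automorphisms of the simple factors, it is a diagonal coupling as in Example~\ref{diag:ex} with $|J|\ge2$.
\end{prop}

\begin{proof}
Throughout, $(i,j,k)$ denotes a cyclic permutation of $(1,2,3)$.

\textbf{Step 1: the equation in a basis.} Choose a basis of $V_-$ with $Q(e_i,e_l)=-\delta_{il}$. By invariance of $Q$,
\[ [e_j,e_k]=he_i+F_i,\qquad h\in\R,\quad F_i\in V_+.\]
Under a rotation of the basis, the $F_i$ transform like the $e_i$. We may therefore assume that $Q(F_i,F_l)=\varphi_i\delta_{il}$, with $\varphi_i\ge0$. Put
\[ \mu_i=\varphi_j+\varphi_k\ge0,\qquad D=\diag(\mu_1,\mu_2,\mu_3).\]
Equation \eqref{red:eq} says that $C_i:=[e_j,F_k]-[e_k,F_j]$ lies in $V_-$. We have
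\[ Q(C_i,e_l)=Q(F_k,[e_l,e_j])-Q(F_j,[e_l,e_k])=\mu_i\delta_{il}.\]
So the equation is $C_i+\mu_ie_i=0$, that is,
\begin{equation}\label{YM:eq}
[e_j,[e_i,e_j]]+[e_k,[e_i,e_k]]+\mu_ie_i=2h[e_j,e_k].
\end{equation}

Let $P_\alpha$ be the $3\times3$ matrix whose columns are the components of $e_1,e_2,e_3$ in the factor $\alpha$. The matrix $P_0$ is invertible. By \eqref{YM:eq}, every $P=P_\alpha$ satisfies
\begin{equation}\label{P:eq}
P\bigl((\tr\Gamma)\mathbf 1-\Gamma+D\bigr)=2h\cof P,\qquad\Gamma=P^tP,
\end{equation}
where the $i$-th column of $\cof P$ is the cross product of the $j$-th and $k$-th columns of $P$. For $\alpha=0$ the left-hand side is invertible, so $h\ne0$. Replacing all $e_i$ by $-e_i$ if necessary, we assume $h>0$.

\textbf{Step 2: the solutions of \eqref{P:eq}.} Multiply \eqref{P:eq} by $P^t$ and use $P^t\cof P=(\det P)\mathbf 1$. We see that $\Gamma D$ is symmetric, so $\Gamma$ commutes with $D$. Hence there are $O,R\in\mathrm{SO}(3)$ such that $R$ commutes with $D$ and $OPR=\diag(x_1,x_2,x_3)$. Equation \eqref{P:eq} becomes
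\[ x_i(x_j^2+x_k^2+\mu_i)=2hx_jx_k.\]
If $x_i=0$, then $x_jx_k=0$. So $P$ has rank $0$, $1$ or $3$. In rank one, \eqref{P:eq} reduces to $PD=0$.

In rank three, the equations give $x_1x_2x_3>0$, so we can take all $x_i>0$. Put
\[ y_i=x_jx_k/x_i>0,\qquad\theta=y_1+y_2+y_3-2h.\]
Then $x_i^2=y_jy_k$, and the equations read $y_i^2-\theta y_i-\mu_i=0$. Therefore $y_i=\frac12(\theta+\sqrt{\theta^2+4\mu_i})$, with $\theta>0$ if some $\mu_i$ vanishes, and $\theta$ is a zero of
\[ f(\theta)=\frac12\sum_i\Bigl(\theta+\sqrt{\theta^2+4\mu_i}\Bigr)-\theta-2h.\]
In particular $x_i=x_l$ whenever $\mu_i=\mu_l$. So $\diag(x_i)$ commutes with $R$, and $P=O^{-1}R^{-1}\diag(x_i)$. Applying automorphisms to the simple factors, we arrange that every $P_\alpha$ of rank three is the positive diagonal matrix determined in this way by a zero $\theta_\alpha$ of $f$.

\textbf{Step 3: $P_\alpha\ne P_0$ for all $\alpha\ge1$.} Let $I=\{\alpha\mid P_\alpha=P_0\}$. In the sum of the factors belonging to $I$, let $U$ be the $Q$-orthogonal space of the diagonal. It has dimension $3(|I|-1)$. A vector $v=Y-TY\in V_-$ has the same component $Y$ in all these factors. Hence $U\subset V_+$, and $[v,u]=(Y\times u_\alpha)_{\alpha\in I}\in U$ for $u\in U$. By \eqref{conn1:eq} and \eqref{conn2:eq},
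\[ \nabla^-_{X+Y}u=(Y\times u_\alpha)_{\alpha\in I}.\]
This is a representation of $\fk$, and it is non-zero unless $U=0$. By Lemma~\ref{flat:lem}, $I=\{0\}$.

\textbf{Step 4: some $\mu_i$ vanishes.} Say $\mu_1=0$, so that $\varphi_2=\varphi_3=0$ and $\mu_2=\mu_3=\varphi_1$. Then $f$ is strictly increasing on $(0,\infty)$ and has only one zero there. By Step 3, every $P_\alpha$ with $\alpha\ge1$ has rank at most one, and $P_\alpha D=0$.

If $\varphi_1>0$, the last two columns of these matrices vanish, so $T$ has rank at most one. If $\varphi_1=0$, all $F_i$ vanish and $V_-$ is a subalgebra isomorphic to $\su(2)$. Its projection to a factor $\alpha\ge1$ is a homomorphism of rank at most one, hence zero. So $T=0$.

\textbf{Step 5: all $\mu_i$ are positive.} Now no $P_\alpha$ has rank one. The function $f$ is strictly convex, so it has at most two zeros. By Step 3, the matrices $P_\alpha$ with
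\[ \alpha\in J:=\{\alpha\ge1\mid P_\alpha\ne0\}\]
are all equal to one positive diagonal matrix, different from $P_0$. The set $J$ is not empty, since otherwise $V_-=\fk_-$ and $D=0$.

Put $m=\kappa_0^{-1/2}$ and $\ell=\kappa_J^{-1/2}$. Let $Y_i$ be $m$ times the standard basis of the factor $0$. Let $X_i$ be $\ell$ times the standard basis of the diagonal of the factors in $J$. These vectors are $q$-orthonormal, with $[Y_j,Y_k]=mY_i$ and $[X_j,X_k]=\ell X_i$, and
\[ e_i=c_iY_i+s_iX_i,\qquad c_i,s_i>0,\quad c_i^2-s_i^2=1.\]
The vectors $w_i=s_iY_i+c_iX_i$ are orthonormal in $V_+$, and
\[ F_k=(\ell s_is_jc_k-mc_ic_js_k)\,w_k,\qquad Q([e_j,w_k],w_i)=\ell c_is_jc_k-ms_ic_js_k.\]
The term $-[e_k,F_j]$ of $C_i$ contributes the same product with $j$ and $k$ interchanged. Hence
\[ 0=Q(C_i,w_i)=(\ell^2+m^2)s_ic_i(s_j^2c_k^2+c_j^2s_k^2)-2\ell m(s_i^2+c_i^2)s_jc_js_kc_k.\]
Put $r_i=s_i/c_i\in(0,1)$, $u_i=r_i^2$ and $\lambda=2\ell m\,r_1r_2r_3/(\ell^2+m^2)$. The equations become
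\begin{equation}\label{u:eq}
u_i(u_j+u_k)=\lambda(1+u_i).
\end{equation}

Suppose $u_1\ne u_2$. Subtracting the first two equations gives $\lambda=u_3$. The first and third equations then give $u_1u_2=u_3$ and $u_1+u_2=1+u_3$. So $(1-u_1)(1-u_2)=0$, which is impossible. By symmetry, all $r_i$ are equal to one number $r$, and \eqref{u:eq} reduces to
\[ (\ell^2+m^2)\,r=\ell m(1+r^2).\]
Thus $r=m/\ell$ or $r=\ell/m$. For $\alpha\in J$ we have $P_\alpha=(\ell r/m)P_0$, so the first value is excluded by Step 3. The second value gives $\kappa_0<\kappa_J$ and $P_\alpha=(\kappa_0/\kappa_J)P_0$. This is the diagonal coupling.

Finally, if $|J|=1$, then \eqref{mean:eq} is a non-zero representation of $\fk$ on $V_-$. This contradicts Lemma~\ref{flat:lem}.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{ten:thm}]
By Theorem~\ref{normal:thm} we may assume that the coupling is normal. The compact semisimple Lie algebras of dimension at most ten are those listed in case 1. If $T\ne0$, both ideals $\fk_\pm$ are non-zero, so $\fk$ is $\su(2)^2$ or $\su(2)^3$. Interchanging $\fk_+$ and $\fk_-$ only changes the sign of $H_T$, and so preserves normality and the Einstein property. We may thus assume $\fk_-=\su(2)$ and apply Proposition~\ref{su2:prop} with $n\le2$.

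A coupling of rank one takes the form of case 2 after rotating the factors. A diagonal coupling with $|J|\ge2$ is case 3. Examples~\ref{ab:ex} and~\ref{diag:ex} show that these couplings are Einstein and not Bismut flat. Proposition~\ref{constr:prop} transfers this to $\fg$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{six:cor}]
If the solution is not Bismut flat, Theorem~\ref{ten:thm} gives $\fg=\fk=\su(2)^2$ and $T$ of rank one. Interchanging the two ideals preserves this class of couplings. With $c=\kappa_1t_1$, formula \eqref{gT:eq} is the stated pair. Here $\fs$ is spanned by the two copies of $b$. It is abelian, so $\chi=0$. The spaces $\fs^\pm$ are lines, so by Propositions~\ref{BRF:prop} and~\ref{red:prop} the admissible $\delta$ form a plane.

By \eqref{curv:eq}, a $\nabla^+$-parallel section of $V_-$ is everywhere proportional to the parallel field spanning $\fs^+$. So $\fp^+$ is the sum of $\fs^+$ and the right-invariant fields of $\fk_+$, and the latter form $[\fp^+,\fp^+]$. The same holds for $\fp^-$. The pair $(g,H)$ therefore determines these two Lie algebras of vector fields and their inner products, and hence $\kappa_1$ and $\kappa_0$. It also determines the cosine $c/\sqrt{\kappa_0\kappa_1}$ of the smallest angle between the two distributions which they span.
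\end{proof}

\section{Tables}\label{tables:sec}

Table~\ref{ten:tab} lists the data of Theorem~\ref{structure:thm} for $\dim\fk\le10$, up to interchanging $\fk_+$ and $\fk_-$ and renumbering the factors. A subscript indicates the copy of $\su(2)$, and $\Delta$ is the diagonal in $\su(2)^3$. The column $\fs$ follows from the description of $\fs$ as the set of $z$ for which $\ad_z$ commutes with $T$.

The column $\chi|_\fk$ is obtained as follows. A nilpotent endomorphism of a simple Lie algebra is zero. A non-zero homomorphism $\su(2)^p\to\su(2)$ is the projection to one factor followed by an automorphism. We write $\alpha\to\beta$ if $\chi$ maps the factor $\alpha$ onto the factor $\beta$. At most one arrow ends at each factor, and $\chi|_\fk$ is nilpotent exactly when there is no cycle. The arrows then form a rooted forest, and automorphisms of the factors turn all of them into identity maps. The condition $\chi(\fk)\subset[\fs,\fs]$ gives the remaining entries. In the last row, a non-zero homomorphism $\fk\to\Delta$ would be injective on $\Delta$ and so not nilpotent.

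In every row, $\chi|_\fa$ is an arbitrary linear map into an abelian subalgebra of $\fs$ commuting with $\chi(\fk)$. The choices of $\rho$ and $\zeta^\pm$ are as in Theorem~\ref{structure:thm}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|c|}
\hline
$\fk$ & coupling & $\fs$ & $\dim\fs^+,\ \dim\fs^-$ & $\chi|_\fk$\\
\hline
$0$, $\su(2)$, $\su(3)$, $\so(5)$ & $T=0$ & $\fk$ & $\dim\fk_-,\ \dim\fk_+$ & $0$\\
$\su(2)^2$, $\su(2)^3$ & $T=0$ & $\fk$ & $\dim\fk_-,\ \dim\fk_+$ & any rooted forest\\
$\su(2)^2$ & case 2 & $\R b_0\oplus\R b_1$ & $1,\ 1$ & $0$\\
$\su(2)^3$ & case 2, $t_1t_2\ne0$ & $\R b_0\oplus\R b_1\oplus\R b_2$ & $1,\ 2$ & $0$\\
$\su(2)^3$ & case 2, $t_2=0$ & $\R b_0\oplus\R b_1\oplus\su(2)_2$ & $1,\ 4$ & $0$, $(0\to2)$, $(1\to2)$\\
$\su(2)^3$ & case 3 & $\Delta$ & $0,\ 3$ & $0$\\
\hline
\end{tabular}
\caption{Riemannian solutions with a Levi factor of dimension at most ten}\label{ten:tab}
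\end{table}

Table~\ref{six:tab} lists the non-solvable Lie algebras of dimension at most six which occur. It uses that the only non-trivial real representation of $\su(2)$ of dimension at most three is the adjoint one. For $\fk=0$ one recovers the flat solvable solutions of \cite{CFG}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|}
\hline
$\fg$ & $\dim\fa,\ \dim\fb$ & solutions\\
\hline
$\su(2)\oplus\R^p$, $0\le p\le3$ & $p,\ 0$ & Bismut flat\\
$\su(2)\oplus\mathfrak e(2)$ & $1,\ 2$ & Bismut flat\\
$\su(2)\ltimes\R^3$ & $0,\ 3$ & Bismut flat\\
$\su(2)\oplus\su(2)$ & $0,\ 0$ & Bismut flat, or as in Corollary~\ref{six:cor}\\
\hline
\end{tabular}
\caption{Non-solvable Riemannian generalized Einstein Lie algebras of dimension at most six}\label{six:tab}
\end{table}

\end{document}
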